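\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}

\def\NN{\mathbb{N}}
\def\RR{\mathbb{R}}
\def\Rd{{\RR^d}}
\def\EE{\mathbb{E}}
\def\cE{\mathcal{E}}
\newcommand{\ind}{{\bf 1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[Sharp weighted Gaussian estimates]{Characterization of sharp weighted Gaussian estimates for Schr\"odinger heat kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the heat kernel of $\Delta+V$ up to a constant factor, globally in space and time, for potentials for which it need not be comparable with the Gaussian kernel. Under a Morrey condition on $V^-$, the heat kernel is comparable with the exact Gaussian kernel times two doubling weights, which depend on the velocity $(y-x)/t$, if and only if the Schr\"odinger form satisfies the Nash inequality. The factorization extends to convex domains. We also obtain exponential bounds for form-bounded potentials, and explicit sharp estimates for convex polyhedra and many-body inverse-square potentials.
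\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:i}

Fix $d\in\NN$ and denote the heat kernel of $\Delta$ by
$$g(t,x,y)=(4\pi t)^{-d/2}e^{-|y-x|^2/(4t)},\qquad t>0,\ x,y\in\Rd.$$
Let $V\colon\Rd\to[-\infty,\infty)$ be a Borel function. For a continuous path $\omega$ we put
\begin{equation}\label{eq:eV}
e_V(\omega,t)=\lim_{k\to\infty}\exp\int_0^t (V\wedge k)(\omega_s)\,ds\in[0,\infty].
\end{equation}
The heat kernel of $\Delta+V$ is given by the Feynman--Kac formula
$$G(t,x,y)=g(t,x,y)\,\EE\, e_V(X,t),$$
where $X$ is the Brownian bridge from $x$ to $y$ in time $t$. Brownian motion $B$ always has generator $\Delta$, and $0\cdot\infty=0$. The symbols $\lesssim$ and $\approx$ denote one-sided and two-sided inequalities with constant factors.

Bogdan, Dziuba\'nski and Szczypkowski \cite{BDS,BDS2} studied the sharp Gaussian bound $G\approx g$. For $V\le0$ it is equivalent to the boundedness of the bridge potential
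$$S(V)=S(V,t,x,y)=\EE\int_0^t|V(X_s)|\,ds.$$
They found an integral test for this. They also showed that, for $d\ge4$, the sharp bound may fail even though $G$ has Gaussian bounds with other constants in the exponent. This answered a question of Liskevich and Semenov \cite{LS}.

We ask what $G$ is, up to a constant factor, when it is \emph{not} comparable with $g$. This happens for Hardy potentials, for Dirichlet conditions, and for the counterexample of \cite{BDS}. The usual estimates in such cases are the \emph{plain weighted bounds}
\begin{equation}\label{est:plain}
w(t,x)w(t,y)\,g(\varepsilon_1t,x,y)\lesssim G(t,x,y)\lesssim w(t,x)w(t,y)\,g(\varepsilon_2t,x,y),
\end{equation}
with $0<\varepsilon_1<1<\varepsilon_2$. Their two sides differ by a factor exponentially large in $|y-x|^2/t$. We close this gap by letting the weights depend on a velocity. By \emph{sharp weighted bounds} we mean
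\begin{equation}\label{est:sharp}
G(t,x,y)\approx w(t,x,v)\,g(t,x,y)\,w(t,y,-v),\qquad v=\frac{y-x}{t}.
\end{equation}
Both \eqref{est:plain} and \eqref{est:sharp} are required for all $t>0$ and $x,y\in\Rd$. A \emph{weight} is a Borel function $w$ with values in $[0,\infty]$ such that $0<w(1,x,0)<\infty$ for almost every $x$, and
\begin{equation}\label{eq:doubling}
w(t',x,v')\approx w(t,x,v)\qquad\text{if}\quad t/2\le t'\le 2t,\quad |v'-v|\le t^{-1/2}.
\end{equation}
In \eqref{est:plain} the weight does not depend on $v$. Our candidate for \eqref{est:sharp} is
$$H(t,x,v)=\EE\,e_V\big((x+sv+B_s)_{s\ge0},\,t\big).$$
For $V\le 0$ this is the survival probability of Brownian motion with drift $v$.

For real $f\in H^1(\Rd)$ we let
$$Q(f)=\lim_{k\to\infty}\int_\Rd\big(|\nabla f|^2-(V\wedge k)f^2\big)\,dz.$$
The \emph{Nash inequality} for $Q$, with constant $K\geq1$, reads
\begin{equation}\label{N}
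\|f\|_2^{2+4/d}\le K\,Q(f)\,\|f\|_1^{4/d},\qquad f\in H^1(\Rd)\cap L^1(\Rd).\tag{N}
\end{equation}
The following characterization is the main result of the paper.

\begin{thm}\label{thm:main}
Suppose that, for some constant $K$,
\begin{equation}\label{M}
\int_{B(z,r)}V^-\le K r^{d-2},\qquad z\in\Rd,\ r>0.\tag{M}
\end{equation}
Then the following are equivalent.
\begin{enumerate}
\item[(a)] The Nash inequality \eqref{N} holds with some constant.
\item[(b)] The plain bounds \eqref{est:plain} hold with some weight.
\item[(c)] The sharp bounds \eqref{est:sharp} hold with some weight.
\end{enumerate}
In this case $H$ is a weight, and for all $t>0$ and $x,y\in\Rd$,
$$G(t,x,y)\approx H\Big(t,x,\frac{y-x}t\Big)\,g(t,x,y)\,H\Big(t,y,\frac{x-y}t\Big).$$
The comparison constants depend only on $d$ and the constants in \eqref{M} and \eqref{N}.
\end{thm}

Condition \eqref{M} is void for $V\ge0$. For $d\geq3$ it holds if $V^-$ has a bounded Newtonian potential, or belongs to weak $L^{d/2}$, or merely satisfies $\int V^-f^2\lesssim\int|\nabla f|^2$. By the classical Nash inequality, \eqref{N} holds if $V\le0$, and more generally if $\int V^+f^2\le\theta\int|\nabla f|^2$ with $\theta<1$. Critical potentials are covered whenever \eqref{est:plain} is known for them; an example is $V=(d-2)^2/(4|x|^2)$, see \cite{MS2}. Thus, under \eqref{M}, every plain weighted estimate improves to a sharp one.

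Dirichlet conditions on convex sets are also allowed. Let $D\subseteq\Rd$ be open and convex, and let $\delta(z)=\dist(z,D^c)$, with $\delta\equiv\infty$ if $D=\Rd$.

\begin{thm}\label{thm:convex}
Let $V=-\infty$ outside $D$, let \eqref{N} hold, and let $0<T\le\infty$. Suppose that for all finite $0<r\le\sqrt T$,
\begin{equation}\label{MD}
\sup_{B(z,r)}\delta\ge \frac rK\ \ (z\in D),\qquad
\int_{B(z,r)\cap D}\Big(1\wedge\frac\delta r\Big)^2V^-\le Kr^{d-2}\ \ (z\in\Rd).
\end{equation}
Then for finite $0<t\le T$, $x,y\in D$ and $v=(y-x)/t$,
\begin{equation}\label{est:fact}
G(t,x,y)\approx H(t/2,x,v)\,g(t,x,y)\,H(t/2,y,-v),
\end{equation}
with constants depending only on $d$ and $K$.
\end{thm}

If $V=0$ in $D$, then $G$ is the Dirichlet heat kernel. The theorem then applies to every bounded convex domain with $T<\infty$, and to every convex cone with $T=\infty$. No smoothness of the boundary is needed.

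The next results evaluate $G/g$. For form-bounded potentials of one sign, the bridge potential turns out to give the order of $\log(G/g)$ at each point, however large it is.

\begin{thm}\label{thm:exp}
Suppose that $\int V^+f^2\le\theta\int|\nabla f|^2$ and $\int V^-f^2\le\beta\int|\nabla f|^2$ for $f\in H^1(\Rd)$, where $\theta<1$ and $\beta<\infty$. There are $c,C>0$, depending only on $d,\theta,\beta$, such that
$$e^{S(V^+)-S(V^-)}\le \frac{G(t,x,y)}{g(t,x,y)}\le e^{CS(V^+)-cS(V^-)}$$
at every $(t,x,y)$ where $S(V^+)<\infty$.
\end{thm}

In particular, the loss in the problem of Liskevich and Semenov is polynomial.

\begin{cor}\label{cor:LS}
Let $d\ge3$, $V\le0$ and $\|\Delta^{-1}V\|_\infty<\infty$. Then for some $C>0$,
$$G(t,x,y)\gtrsim\big(1+|y-x|^2/t\big)^{-C}g(t,x,y),\qquad t>0,\ x,y\in\Rd.$$
For $d\ge4$ a power loss does occur: the potential of \cite[Proposition~1.5]{BDS} satisfies $G(t,0,te_1)\lesssim t^{-c}g(t,0,te_1)$ for $t\ge1$, with some $c>0$.
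\end{cor}

For inverse-square singularities there is a product formula. Let $L_1,\dots,L_N$ be affine subspaces of $\Rd$, each of codimension $1$ or at least $3$. Let $D$ be a component of the complement of the hyperplanes among them, with $D=\Rd$ if there are none. We write $\delta_L=\dist(\cdot,L)$ and take, for real $a_j$,
\begin{equation}\label{eq:arr}
V=\sum_{j}a_j\delta_{L_j}^{-2}\quad\text{a.e.\ in }D,\qquad V=-\infty\quad\text{outside }D.
\end{equation}
For $z\in\overline D\cap\bigcup_jL_j$ let $L(z)$ be the intersection of those $L_j$ which contain $z$. Let $\mathscr L$ be the finite family of these subspaces.

Given $L\in\mathscr L$, move the origin to a point of $L$ and discard the $L_j$ which do not contain $L$. This produces a cone $D_L\supseteq D$ and a homogeneous potential $V_L$. With the Dirichlet condition on $D_L$ we define
\begin{equation}\label{eq:lambda}
\lambda_L=\inf\operatorname{spec}\big(-\Delta-V_L+|z|^2/4-d/2\big).
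\end{equation}
If $\psi>0$ is a homogeneous solution of $(\Delta+V_L)\psi=0$ and $\psi e^{-|z|^2/4}\in H^1_0(D_L)$, then $\psi e^{-|z|^2/4}$ is a positive eigenfunction, and so $\lambda_L$ is the degree of $\psi$.

Choose a family $\mathscr F$ of nonempty intersections of the $L_j$ and numbers $\kappa_F$ with
\begin{equation}\label{eq:kappa}
\sum_{F\in\mathscr F,\ F\supseteq L}\kappa_F=\lambda_L,\qquad L\in\mathscr L.
\end{equation}
One can always take $\mathscr F=\mathscr L$ and solve \eqref{eq:kappa} recursively.

\begin{thm}\label{thm:arr}
Let $V$ be given by \eqref{eq:arr}, and suppose that $\int_DVf^2\le\theta\int_D|\nabla f|^2$ for $f\in H^1_0(D)$, with some $0<\theta<1$. Then for every $T<\infty$,
\begin{equation}\label{est:arr}
G(t,x,y)\approx g(t,x,y)\prod_{F\in\mathscr F}\Big(1\wedge\frac{\delta_F(x)\delta_F(y)}t\Big)^{\kappa_F},
\end{equation}
uniformly in $0<t\le T$ and $x,y\in D\setminus\bigcup_jL_j$. If all $L_j$ contain the origin, then \eqref{est:arr} holds uniformly in $t>0$.
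\end{thm}

We give three examples.

\emph{Polyhedra.} Taking $a_j=0$ gives the Dirichlet heat kernel of any convex polyhedron. For a convex polygon with side lines $L_j$, vertices $p$ and angles $\alpha_p$ we get, for $t\le T$,
$$\frac{G(t,x,y)}{g(t,x,y)}\approx\prod_j\Big(1\wedge\frac{\delta_{L_j}(x)\delta_{L_j}(y)}t\Big)\prod_p\Big(1\wedge\frac{|x-p||y-p|}t\Big)^{\pi/\alpha_p-2}.$$

\emph{Many-body Hardy potentials.} Let $V=a\sum_{i<j}|x_i-x_j|^{-2}$ with $x_i\in\RR^n$ and $n\ge3$. Here $a$ is any real number below the best constant in the many-particle Hardy inequality \cite{HHLT}. Let $\lambda_m$ be the number \eqref{eq:lambda} for a collision of $m$ particles, and define $\kappa_2,\kappa_3,\dots$ by $\lambda_m=\sum_{i=2}^m\binom mi\kappa_i$. Since $\lambda_L$ is additive over disjoint clusters, for all $t>0$ we have
$$\frac{G(t,x,y)}{g(t,x,y)}\approx\prod_{|A|\ge2}\Big(1\wedge\frac{\diam\{x_i\}_{i\in A}\,\diam\{y_i\}_{i\in A}}t\Big)^{\kappa_{|A|}},$$
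where $A$ runs over sets of particles.

\emph{Calogero--Moser potentials.} Let $D$ be a Weyl chamber of a reduced root system, with unit positive roots $\alpha$ and invariant multiplicities $k_\alpha>1/2$. Let $V=\sum_\alpha k_\alpha(1-k_\alpha)(\alpha\cdot x)^{-2}$. It is classical that $\prod_\alpha(\alpha\cdot x)^{k_\alpha}$ is a positive solution. The same identity for $k\equiv1/2$ gives $\frac14\sum_\alpha\int_D(\alpha\cdot x)^{-2}f^2\le\int_D|\nabla f|^2$ on $H^1_0(D)$, so Theorem~\ref{thm:arr} applies. For all $t>0$ we obtain
$$G(t,x,y)\approx g(t,x,y)\prod_\alpha\big(1\wedge(\alpha\cdot x)(\alpha\cdot y)/t\big)^{k_\alpha}.$$
This is equivalent to the estimate of the invariant Dunkl heat kernel which Graczyk and Sawyer \cite{GS} proved in type $A$ and conjectured in general. We make no claim of priority for integrable cases. Theorem~\ref{thm:arr} shows that the product structure does not depend on symmetry or integrability.

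We now compare these results with earlier work. Conditions for $G\approx g$ were given in \cite{LS,Zhang,MS1,BDS,BDS2}, and the problem for bounded time is studied in \cite{JS}. Constant drifts already play a role in these papers. Plain weighted bounds are known for Hardy-type potentials \cite{MS1,MS2,Gri} and for Dirichlet kernels \cite{Var,GSC}. The factorization by survival probabilities is due to Varopoulos \cite{Var}, with a loss in the exponent. Bogdan, Grzywny and Ryznar \cite{BGR} proved a lossless version for the fractional Laplacian, where no velocity is needed. As far as we know, weighted bounds with the exact Gaussian factor were available only for special models, such as those in \cite{GS}, balls \cite{MaSe} and certain smooth convex domains \cite{Ser}.

Theorem~\ref{thm:exp} is a heat kernel counterpart of the Green function estimates of Frazier, Nazarov and Verbitsky \cite{FNV}. Their proof needs a quasi-metric kernel, which $g$ is not. We do not determine how far \eqref{M} can be weakened, and Theorem~\ref{thm:arr}, unlike Theorem~\ref{thm:main}, excludes critical couplings.

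The proofs are in Section~\ref{sec:proofs}. There we rescale the bridge to a stationary Ornstein--Uhlenbeck process, after which our hypotheses are uniform in the velocity. Self-similar variables were used for Hardy potentials by V\'azquez and Zuazua \cite{VZ}. The key step, Lemma~\ref{lem:key}, shows that the $L^2$ norm and a geometric mean of the rescaled solution stay comparable for all time. It uses the logarithmic functional of Nash \cite{Nash,FS}, but neither conservation of mass nor a pointwise upper bound. Section~\ref{appendix} contains two auxiliary lemmas.

\section{Proofs of main results}\label{sec:proofs}

We start under the assumptions of Theorem~\ref{thm:convex}, and until that theorem is proved constants depend only on $d$ and $K$. Fix $t\le T$ and $x,y\in D$, and let $v=(y-x)/t$ and $m=m(s)=x+sv$. We consider two processes $X$, each with a scale $\sigma=\sigma(s)$ and a clock $\tau=\tau(s)$:
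\begin{itemize}
\item the \emph{bridge} from $x$ to $y$, for $0<s<t$, with
$$\sigma^2=\frac{2s(t-s)}t,\qquad \tau=\frac12\log\frac s{t-s};$$
\item the \emph{free process} $X_s=x+sv+B_s$, for $0<s\le t/2$, with $\sigma^2=2s$ and $\tau=\frac12\log s$.
\end{itemize}
In both cases $\sigma\le\sqrt t$ and $ds=\sigma^2d\tau$. The coordinates of $Y_\tau=(X_s-m)/\sigma$ are independent centered Gaussian processes with covariance $e^{-|\tau-\tau'|}$. So $Y$ is the stationary, reversible Ornstein--Uhlenbeck process with generator $\Delta_\gamma=\Delta-z\cdot\nabla$. We write $\gamma$ for the standard Gaussian measure and its density, and $\|\cdot\|$ for the norm of $L^2(\gamma)$.

Put $W_\tau(z)=\sigma^2V(m+\sigma z)$, so that $V(X_s)\,ds=W_\tau(Y_\tau)\,d\tau$. For a fixed initial time $\tau_0$ and $\tau\ge\tau_0$ let
$$u_\tau(z)=\EE\Big[\exp\int_{\tau_0}^\tau W_r(Y_r)\,dr\ \Big|\ Y_\tau=z\Big],$$
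with the exponential understood as in \eqref{eq:eV}. For bounded $W$ this is the solution of
\begin{equation}\label{eq:OU}
\partial_\tau u=\Delta_\gamma u+W_\tau u,\qquad u_{\tau_0}=1.
\end{equation}
With $f=u\sqrt\gamma$, the corresponding form is
\begin{equation}\label{eq:form}
\cE_\tau(u)=\int\big(|\nabla u|^2-W_\tau u^2\big)d\gamma
=\int\Big(|\nabla f|^2+\Big(\frac{|z|^2}4-\frac d2-W_\tau\Big)f^2\Big)dz.
\end{equation}
Finally, we let
$$\varphi_\tau(z)=1\wedge\frac{\delta(m+\sigma z)}\sigma,\qquad Z_\tau=\int\varphi_\tau^2\,d\gamma,\qquad d\mu_\tau=Z_\tau^{-1}\varphi_\tau^2\,d\gamma,$$
and $D_\tau=\{\varphi_\tau>0\}$. If $D=\Rd$, then $\varphi_\tau=1$ and $\mu_\tau=\gamma$. In general $Z_\tau\approx1$ by Lemma~\ref{lem:phi}.

\begin{lem}\label{lem:key}
For both processes and all $\tau_0\le\tau\le\tau'$ we have
\begin{gather}
\|u_\tau\|\le C\exp\int\log u_\tau\,d\mu_\tau,\label{eq:key}\\
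e^{-C(1+\tau'-\tau)}\|u_\tau\|\le\|u_{\tau'}\|\le e^{d(\tau'-\tau)}\|u_\tau\|.\label{eq:growth}
\end{gather}
Moreover, for each $\varepsilon>0$ there is $c_\varepsilon>0$ such that
\begin{equation}\label{eq:sets}
\int_Eu_\tau\,d\gamma\ge c_\varepsilon\|u_\tau\|\qquad\text{whenever }\mu_\tau(E)\ge\varepsilon.
\end{equation}
\end{lem}

\begin{proof}
For $k\geq0$ the potentials $V\wedge k$ satisfy the same assumptions as $V$. By monotone convergence it suffices to prove \eqref{eq:key} and \eqref{eq:growth} for $V$ bounded above. By monotone convergence again, we may replace $W$ by $W\vee(-n)$, where $n$ is as large as Lemma~\ref{lem:spread} requires on $[\tau_0,\tau']$.

Now $W$ is bounded and $u$ lies between two positive constants. By maximal $L^2$ regularity for the self-adjoint operator $\Delta_\gamma$, both $\partial_\tau u$ and $\Delta_\gamma u$ are square integrable with respect to $d\tau\,d\gamma$. Hence
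$$N(\tau)=\log\|u_\tau\|\qquad\text{and}\qquad M(\tau)=\int\log u_\tau\,d\mu_\tau$$
are absolutely continuous. They vanish at $\tau_0$, and almost everywhere
\begin{equation}\label{eq:N}
N'=-\cE_\tau(u)/\|u\|^2.
\end{equation}
Let $I=\int|\nabla\log u|^2d\mu_\tau$. Testing \eqref{eq:OU} with $\varphi^2/u$ gives
$$M'=I-\frac2Z\int\varphi\nabla\varphi\cdot\nabla\log u\,d\gamma+\int W\,d\mu+\frac2Z\int\varphi\,\partial_\tau\varphi\,(\log u-M)\,d\gamma.$$
By the Cauchy--Schwarz inequality and Lemma~\ref{lem:phi}(a), (b), (d), the second and fourth terms are at most $C\sqrt I$ in absolute value. By \eqref{MD}, the Lebesgue integral of $W^-\varphi^2$ over any unit ball is at most $K$, and so $\int W d\mu\ge-C$. Thus there is $A\ge1$, depending only on $d$ and $K$, such that
\begin{equation}\label{eq:M}
M'\ge I/2-A.
\end{equation}

Take $\eta$ from Lemma~\ref{lem:spread} for this $A$. That lemma and \eqref{eq:N} give $N'\le d$. Let
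$$b=\log(1/\eta)+\sqrt{2(A+d)/\eta}.$$
We claim that $N'\le M'$ at almost every time at which $N-M\ge b$. If $\cE_\tau(u)>A\|u\|^2$, then $N'<-A\le M'$. Otherwise Lemma~\ref{lem:spread} provides a set of $\mu_\tau$-measure at least $\eta$ on which $u\ge\eta\|u\|$. On this set
$$\log u-M\ge b-\log(1/\eta).$$
The Poincar\'e inequality of Lemma~\ref{lem:phi}(d) then gives $I\ge2(A+d)$. By \eqref{eq:M}, $M'\ge d\ge N'$, and the claim follows.

Since $N-M$ starts from $0$, it never exceeds $b$. This is \eqref{eq:key}. The upper bound in \eqref{eq:growth} follows from $N'\le d$. Jensen's inequality gives $N\ge M-C$, so by \eqref{eq:M},
$$N(\tau')\ge M(\tau)-A(\tau'-\tau)-C\ge N(\tau)-b-A(\tau'-\tau)-C,$$
which is the lower bound.

We return to general $V$. By \eqref{eq:growth} we may consider $h=u_\tau/\|u_\tau\|$. We have $\int\log^+h\,d\mu_\tau\le\int h\,d\mu_\tau\le C$, so \eqref{eq:key} gives $\int\log^-h\,d\mu_\tau\le C$. Jensen's inequality on $E$ yields
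$$\int_Eh\,d\gamma\ge Z_\tau\int_Eh\,d\mu_\tau\ge Z_\tau\,\varepsilon\, e^{-C/\varepsilon}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
By monotone convergence we may assume that $V$ is bounded above. Consider the bridge, take $\tau_0<0$, and let $u=u_0$, which corresponds to $s=t/2$. Let $u^*$ be the same function for the reversed bridge $X^*_s=X_{t-s}$. The measure $\mu_0$ is the same for both. By Jensen's inequality and \eqref{eq:key},
$$\|u\|\|u^*\|\ge\int uu^*d\gamma\ge Z_0\exp\int\log(uu^*)\,d\mu_0\gtrsim\|u\|\|u^*\|.$$
The Markov property and \eqref{eq:sets} with $E=\Rd$ now give
$$\EE\exp\int_{\tau_0}^{-\tau_0}W_r(Y_r)\,dr=\int uu^*d\gamma\approx\int u\,d\gamma\int u^*d\gamma.$$
Letting $\tau_0\to-\infty$, by dominated convergence we get
$$G(t,x,y)/g(t,x,y)\approx\EE\,e_V(X,t/2)\ \EE\,e_V(X^*,t/2).$$

Next let $u$ and $Y$ refer to the free process at $s=t/2$. On $[0,t/2]$ the law of the bridge has density $2^{d/2}e^{-|Y|^2/2}$ with respect to the law of the free process. By \eqref{eq:sets} with $E=B(0,2)$ and Lemma~\ref{lem:phi}(b),
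$$\int u(z)e^{-|z|^2/2}\gamma(dz)\approx\int u\,d\gamma.$$
As $\tau_0\to-\infty$, this shows that the first expectation above is comparable with $H(t/2,x,v)$. The second is treated in the same way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{{\rm(a)} implies {\rm(c)}.} Theorem~\ref{thm:convex} applies with $D=\Rd$ and $T=\infty$, so it remains to check that $H$ is a weight. For \eqref{eq:doubling} we may assume that $V$ is bounded above. The free process with drift $v$ can now be used for all $s>0$. By the Cameron--Martin formula,
$$H(s,x,v')=\lim_{\tau_0\to-\infty}\int u_{\tau(s)}(z)\,e^{\xi\cdot z-|\xi|^2/2}\gamma(dz),\qquad\xi=\sqrt{s/2}\,(v'-v).$$
For $|\xi|\le1$ the integral is comparable with $\|u_{\tau(s)}\|$, by the Cauchy--Schwarz inequality and \eqref{eq:sets}. Together with \eqref{eq:growth} this proves \eqref{eq:doubling}.

By \eqref{M}, the function $x\mapsto\EE\int_0^1V^-(x+B_s)ds$ is locally integrable. Hence $H(1,x,0)>0$ almost everywhere. By \eqref{N}, the kernels for $V\wedge k$ define contractions of $L^2(\Rd)$, so $G(1,\cdot,\cdot)$ is finite almost everywhere. Now \eqref{est:fact} and \eqref{eq:doubling} show that $H(1,x,0)<\infty$ almost everywhere.

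\emph{{\rm(c)} implies {\rm(b)}.} By iterating \eqref{eq:doubling}, we see that $w(t,x,\pm v)$ and $w(t,x,0)$ differ by a factor of at most $C^{1+|v|\sqrt t}$. Since $|v|\sqrt t=|y-x|/\sqrt t$, this factor is absorbed by the Gaussians in \eqref{est:plain}.

\emph{{\rm(b)} implies {\rm(a)}.} Write $w_s=w(s,\cdot)$, and let $\langle\cdot\rangle_I$ be the average over a cube $I$ of side $\sqrt s$. We only use points $x$ at which the weight is positive and finite. The identity $G(2s,x,x)=\int G(s,x,y)^2dy$ with $x\in I$, and \eqref{est:plain}, give $\langle w_s^2\rangle_I\lesssim1$. By Jensen's inequality,
$$w_s(x)^2\approx G(s,x,x)/g(s,x,x)\ge e^{-S(V^-,s,x,x)}.$$
The average of $S(V^-,s,x,x)$ over $x\in I$ is bounded, by Fubini's theorem and \eqref{M}. Therefore
\begin{equation}\label{eq:avg}
\langle\log w_s\rangle_I\ge-C,\qquad\langle w_s^2\rangle_I\approx1.
\end{equation}

Let $s\le t/2$ and $a(I)=\langle w_sw_t\rangle_I$. We insert \eqref{est:plain} into
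$$G(t,x,x)=\int G(s,x,y)G(t-s,y,x)\,dy$$
and divide by $t^{-d/2}w_t(x)$. With $I'$ running over the grid generated by $I$, we obtain
$$w_t\gtrsim a(I)\,w_s\ \text{ on }3I,\qquad w_t\lesssim w_s\sum_{I'}e^{-c\dist(I,I')^2/s}a(I')\ \text{ on }I.$$
Multiply the first inequality by $w_s$ and average over a neighbor $I'$ of $I$. By \eqref{eq:avg} we get $a(I')\gtrsim a(I)$, and by symmetry $a(I')\approx a(I)$. Thus $a(I')/a(I)$ grows at most exponentially in $\dist(I,I')/\sqrt s$, and so $w_t\approx a(I)w_s$ on $I$. Using \eqref{eq:avg} again, we find
$$\langle w_t^2\rangle_I\lesssim\exp\langle\log w_t^2\rangle_I\qquad\text{for all cubes of side at most }\sqrt{t/2}.$$
This is the $A_\infty$ condition. If it holds on all subcubes of a cube, then it implies a reverse H\"older inequality on that cube, with exponent and constant depending only on $d$ and the constant above \cite[Section~7.3]{Gra}. So there is $p>2$ such that $\langle w_t^p\rangle_I\lesssim1$ for all $t$ and all cubes of side $\sqrt{t/2}$.

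We apply H\"older's inequality on a grid of such cubes and sum the Gaussian factors. With $p'=p/(p-1)$ and $\vartheta=1-2/p$ this gives
\begin{align*}
\iint G(t,x,y)|f(x)f(y)|\,dx\,dy&\lesssim t^{-d\vartheta/2}\sum_I\|f\|_{L^{p'}(I)}^2\le t^{-d\vartheta/2}\|f\|_{p'}^2\\
&\le\big(t^{-d/2}\|f\|_1^2\big)^\vartheta\|f\|_2^{2-2\vartheta}.
\end{align*}
The same argument with $p=2$ bounds the operators $G(t)$ on $L^2$, uniformly in $t$. Hence the form $Q_k$ of $V\wedge k$, whose heat kernel is at most $G$, is nonnegative. By the spectral theorem,
$$\|f\|_2^2\le tQ_k(f)+C\big(t^{-d/2}\|f\|_1^2\big)^\vartheta\|f\|_2^{2-2\vartheta}.$$
Choosing $t^{d/2}=(2C)^{1/\vartheta}\|f\|_1^2/\|f\|_2^2$ and letting $k\to\infty$ gives \eqref{N}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
The lower bound is Jensen's inequality. If $p>1$ and $p\theta<1$, then H\"older's inequality gives
$$\EE e_V\le(\EE e_{pV^+})^{1/p}(\EE e_{-V^-})^{1-1/p}.$$
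So for the upper bound we may assume that $V$ has one sign and, by monotone convergence, that it is bounded.

Consider the bridge and let $a=a_\tau=\int|W_\tau|\,d\gamma$. Then $\int_\RR a_\tau\,d\tau=S(V)$. Also, $G/g$ is the limit of $\int u_{-\tau_0}d\gamma\le\|u_{-\tau_0}\|$ as $\tau_0\to-\infty$. In view of \eqref{eq:N}, it suffices to prove that for $\|u\|=1$,
$$\cE_\tau(u)\ge ca\quad\text{if }V\le0,\qquad\cE_\tau(u)\ge-Ca\quad\text{if }V\ge0.$$
Let $b=\beta$ in the first case and $b=\theta$ in the second. The form bounds are invariant under translation and scaling. Thus \eqref{eq:form} with $W=0$ yields
\begin{equation}\label{eq:fb}
\int|W|h^2d\gamma\le b\big(\|\nabla h\|^2+\tfrac d2\|h\|^2\big),\qquad h\in H^1(\gamma).
\end{equation}
In particular $a\le bd/2$. We write $u=\bar u+h$ with $\bar u=\int u\,d\gamma$. Then $\|h\|\le\|\nabla u\|$.

If $V\le0$, then \eqref{eq:fb} gives
$$a=a\bar u^2+a\|h\|^2\le2\int|W|u^2d\gamma+2\int|W|h^2d\gamma+a\|h\|^2\lesssim\cE_\tau(u).$$

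Let $V\ge0$. Since $\cE_\tau(u)\ge-d/2$, we may assume that $a$ is small. Choose $n\in\NN$ and $\varepsilon>0$ such that $(1+\varepsilon)\theta(1+d/(2n))\le1$. Split $h=h_1+h_2$, where $h_1$ consists of the Hermite components of degree less than $n$. Then $n\|h_2\|^2\le\|\nabla h_2\|^2$, so by \eqref{eq:fb},
$$\int Wu^2d\gamma\le\|\nabla h_2\|^2+C\Big(a+\int Wh_1^2\,d\gamma\Big).$$
We apply \eqref{eq:fb} to the polynomial $h_1^2$ and use the equivalence of norms in finite dimension:
$$\int Wh_1^2\,d\gamma\le a^{1/2}\Big(\int Wh_1^4\,d\gamma\Big)^{1/2}\lesssim a^{1/2}\|h_1\|^2\le a^{1/2}\|\nabla h_1\|^2.$$
For small $a$ it follows that $\int Wu^2d\gamma\le\|\nabla u\|^2+Ca$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:LS}]
By the Schur test, Theorem~\ref{thm:exp} applies with $\beta=\|\Delta^{-1}V\|_\infty$. Let $X$ be the bridge and $s\le t/2$, so that $s\le\sigma^2\le2s$. From $a_\tau\le\beta d/2$ we get $\EE|V(X_s)|\lesssim1/s$. For $s\le(t/2)\wedge|v|^{-2}$ the density of $X_s$ is at most $Cg(2s,x,\cdot)$, so these times contribute at most $C\beta$ to $S(V)$. The second half of the bridge is symmetric. Hence $S(V)\lesssim1+\log(1+t|v|^2)$, which gives the first claim.

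The potential in \cite{BDS} is $V=-z_1^{-1}\ind_A$, where $A=\{(z_1,z'):z_1>4,\ |z'|\le\sqrt{z_1}\}$. For $x=0$, $y=te_1$ and $16\le s\le t/2$, the probability that $X_s\in A\cap\{z_1\le2s\}$ is bounded below. So $S(V)\gtrsim\log(t/32)$, and Theorem~\ref{thm:exp} gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arr}]
The last statement follows from the case $t=1$ by scaling. We therefore let $t\le T$, and allow constants to depend on everything except $t,x,y$ and $\tau_0$. We use Hoffman's bound \cite{Hof}: the distance from a point to a nonempty polyhedron is at most a constant times the largest violation of its defining inequalities. The constant depends only on their linear parts.

\emph{Step 1: preliminaries.} Hardy's inequality gives $\int\delta_{L_j}^{-2}f^2\le4\int|\nabla f|^2$ on $H^1_0(D)$. Thus $Q(f)\approx\int|\nabla f|^2$ there, while $Q=\infty$ on the rest of $H^1(\Rd)$. So \eqref{N} holds. The first condition in \eqref{MD} follows from Hoffman's bound for the polyhedra $\{\delta\ge\varepsilon\}$ with small $\varepsilon$. The second holds because $\delta_{L_j}\ge\delta$ for hyperplanes, and $\delta_{L_j}^{-2}$ satisfies \eqref{M} in codimension at least $3$. Hence Lemma~\ref{lem:key} applies. We use it for the bridge and put $f_\tau=u_\tau\sqrt\gamma$.

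Let $P_s$ be the semigroup of the closed form $Q$ on $H^1_0(D)$. Its kernel is $G$, by the Feynman--Kac formula for $V\wedge k$ and monotone convergence of forms. If $\tau(s_0)=\tau_0$, then
$$u_\tau(z)=\frac{P_{s-s_0}[\ind_D\,g(s_0,x,\cdot)](m+\sigma z)}{g(s,x,m+\sigma z)}.$$
By a change of variables, \eqref{eq:OU} therefore holds weakly. Namely, with $\langle\cdot,\cdot\rangle$ the scalar product of $L^2(dz)$,
\begin{equation}\label{eq:weak}
\frac d{d\tau}\langle f,\zeta\rangle=\langle f,\partial_\tau\zeta\rangle-\int_{D_\tau}\Big(\nabla f\cdot\nabla\zeta+\Big(\frac{|z|^2}4-\frac d2-W_\tau\Big)f\zeta\Big)dz.
\end{equation}
Here $\zeta_\tau\in H^1_0(D_\tau)$ is any family which, locally in $\tau$, has bounded supports and $H^1$ norms and is Lipschitz with values in $L^2$.

Let $L=L(z)\in\mathscr L$. By concentrating test functions at $z$, we see that $V_L$ has the form bound $\theta$ on $H^1_0(D_L)$. So the operator in \eqref{eq:lambda} has compact resolvent and a ground state $0\le\Psi_L\in H^1_0(D_L)$ with $|z|\Psi_L\in L^2$. We also allow $L=\Rd$, with $D_L=\Rd$, $V_L=0$, $\lambda_L=0$ and $\Psi_L=\sqrt\gamma$.

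\emph{Step 2: decomposition of time.} Let $F$ be a nonempty intersection of some of the $L_j$, and let $\pi_F$ be the orthogonal projection onto $F$. Then
$$c_F(\tau):=\frac{m-\pi_Fm}\sigma=p_Fe^{-\tau}+q_Fe^\tau,\qquad|p_F|=\frac{\delta_F(x)}{\sqrt{2t}},\quad|q_F|=\frac{\delta_F(y)}{\sqrt{2t}}.$$
We call $F$ \emph{active} at time $\tau$ if $\log|p_F|<\tau<-\log|q_F|$. The total time during which $F$ is active is
\begin{equation}\label{eq:length}
\log^+\frac{2t}{\delta_F(x)\delta_F(y)}.
\end{equation}
For each $F$ mark the times $\log|p_F|$, $-\log|q_F|$ and their mean. Let $\rho=\rho(\tau)$ be the distance from $\tau$ to the set of marked times. The number of marked times is bounded, so $\int_\RR e^{-\rho}d\tau\le C$. If $\rho\ge1$, then one of the two terms of $c_F$ is at least $e^2$ times as long as the other, and
\begin{equation}\label{eq:dich}
|c_F|+|c_F'|\le4e^{-\rho}\ \text{ if $F$ is active},\qquad|c_F|\ge e^\rho/2\ \text{ otherwise}.
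\end{equation}

Fix a large constant $\rho_0$ and a component $J$ of $\{\rho>\rho_0\}$. The active subspaces do not change on $J$. Let $L$ be the intersection of the active $L_j$, or $L=\Rd$ if there are none. We claim that $L\in\mathscr L\cup\{\Rd\}$, and that $F$ is active on $J$ exactly when $F\supseteq L$.

If $F$ is active, then so is every $L_j\supseteq F$, because $\delta_{L_j}\le\delta_F$. Hence $F\supseteq L$. This settles the case $L=\Rd$. In the other case, $m\in D$ lies within $4\sigma e^{-\rho}$ of each active $L_j$. For large $\rho_0$ this forces $\overline D\cap L\ne\emptyset$, since an inconsistent finite system of linear inequalities cannot be satisfied with arbitrarily small error. Hoffman's bound gives $z^*\in\overline D\cap L$ with $|z^*-m|\le C\sigma e^{-\rho}$. By \eqref{eq:dich}, every $F$ containing $z^*$ is active. So $L=L(z^*)$, and the claim follows. By \eqref{eq:kappa},
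\begin{equation}\label{eq:active}
\lambda_L=\sum_{F\in\mathscr F\text{ active on }J}\kappa_F.
\end{equation}

\emph{Step 3: the evolution on $J$.} Let $c=c_L$, with $c=0$ if $L=\Rd$. By \eqref{eq:dich}, inside the ball $B(0,e^\rho/4)$ the set $D_\tau$ coincides with $D_L-c$, and on this set
$$W_\tau(z)=V_L(z+c)+O(e^{-2\rho}).$$
Take $0\le\chi\in C_c^\infty(B(0,1/4))$ equal to $1$ near the origin, and let
$$\chi_\tau(z)=\chi(e^{-\rho}z),\qquad\zeta_\tau(z)=\chi_\tau(z)\Psi_L(z+c).$$
We have $|\rho'|\le1$, $|c'|\le4e^{-\rho}$ and $\nabla\Psi_L,\,|z|\Psi_L\in L^2$. Therefore $\|\partial_\tau\zeta\|_2\lesssim e^{-\rho}$.

Test the eigenvalue equation of $\Psi=\Psi_L(\cdot+c)$ with $\chi_\tau f$. We find that the integral in \eqref{eq:weak} equals $\lambda_L\langle f,\zeta\rangle+\langle f,R\rangle$, where on $D_\tau$
$$R=\Big(\frac{|z|^2-|z+c|^2}4+V_L(z+c)-W_\tau\Big)\zeta-2\nabla\chi_\tau\cdot\nabla\Psi-\Psi\Delta\chi_\tau.$$
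Again $\|R\|_2\lesssim e^{-\rho}$.

There is a compact set $E\subset D_L$ of positive measure on which $\Psi_L$ is bounded below by a positive constant. For large $\rho_0$ we have $\chi_\tau=1$ and $\varphi_\tau\gtrsim1$ on $E-c$. Hence \eqref{eq:sets} gives
$$\langle f_\tau,\zeta_\tau\rangle\approx\|f_\tau\|_2=\|u_\tau\|.$$
Consequently, for almost every $\tau\in J$ with $\tau>\tau_0$,
$$\frac d{d\tau}\log\langle f,\zeta\rangle=-\lambda_L+O(e^{-\rho}).$$
So over any such subinterval $J'$ of $J$ the increment of $\log\|u_\tau\|$ is $-\lambda_L|J'|+O(1)$.

\emph{Step 4: conclusion.} The set $\{\rho\le\rho_0\}$ consists of boundedly many intervals of bounded length. By \eqref{eq:growth}, $\log\|u_\tau\|$ changes by $O(1)$ on each of them. Let $(\tau_0,-\tau_0)$ contain all marked times. Adding the increments and using \eqref{eq:sets}, \eqref{eq:active} and \eqref{eq:length}, we get
\begin{equation}\label{eq:trunc}
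\EE\exp\int_{s_0}^{t-s_0}V(X_s)\,ds\approx\|u_{-\tau_0}\|\approx\prod_{F\in\mathscr F}\Big(1\wedge\frac{\delta_F(x)\delta_F(y)}t\Big)^{\kappa_F}.
\end{equation}
Since $V$ is bounded near $x$ and $y$, the random variables on the left converge almost surely to $e_V(X,t)$ as $s_0\to0$. For $1<p<1/\theta$ they are bounded in $L^p$, by \eqref{eq:trunc} for $pV$ with its own exponents. Hence their expectations converge, and \eqref{est:arr} follows.
\end{proof}

\section{Appendix}\label{appendix}

We keep the assumptions of Theorem~\ref{thm:convex} and the notation introduced at the beginning of Section~\ref{sec:proofs}.

\begin{lem}\label{lem:phi}
For both processes the following hold.
\begin{enumerate}
\item[(a)] $\varphi$ is locally Lipschitz, $|\nabla\varphi_\tau|\le1$ and $|\partial_\tau\varphi_\tau(z)|\le3(1+|z|)$.
\item[(b)] $Z_\tau\approx1$ and $\mu_\tau(B(0,2))\approx1$.
\item[(c)] For $R>1$ and $0<\varepsilon<1$, the set $\{z\in D_\tau:|z|<R,\ \varphi_\tau(z)<\varepsilon/K\}$ has Lebesgue measure at most $d\varepsilon|B(0,R)|$.
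\item[(d)] $\int(h-\int h\,d\mu_\tau)^2d\mu_\tau\le\int|\nabla h|^2d\mu_\tau$ for $h\in H^1(\gamma)$.
\end{enumerate}
\end{lem}

\begin{proof}
In (a) we may assume that $D\ne\Rd$. Then $\delta=\inf\ell^+$, where $\ell$ runs over the affine functions which are positive on $D$ and have $|\nabla\ell|=1$. Hence
$$\varphi_\tau(z)=\inf_\ell\ 1\wedge\big(c_\ell(\tau)+\nabla\ell\cdot z\big)^+,\qquad c_\ell=\ell(m)/\sigma>0.$$
For the bridge, $c_\ell=(\ell(x)e^{-\tau}+\ell(y)e^\tau)/\sqrt{2t}$, so $|c_\ell'|\le c_\ell$. For the free process we have $s\le t/2$, and so
$$|s\,\partial_s\ell(m)|\le\frac st\big(\ell(x)+\ell(y)\big)\le\ell(m).$$
Since $\partial_\tau=2s\partial_s$ and $\partial_\tau\sigma=\sigma$, this gives $|c_\ell'|\le3c_\ell$. Each function under the infimum can vary in $\tau$ only when $c_\ell\le1+|z|$. This proves (a).

Since $m\in D$, condition \eqref{MD} gives $z_0$ with $|z_0|\le1$ and $\varphi_\tau(z_0)\ge1/K$. Together with (a) this implies (b). The function $\varphi_\tau$ is concave on the convex set $D_\tau$. So $z\mapsto(1-\varepsilon)z+\varepsilon z_0$ maps $D_\tau\cap B(0,R)$ into the part of this set where $\varphi_\tau\ge\varepsilon/K$. This gives (c). Finally, $\mu_\tau$ has a log-concave density with respect to $\gamma$, and for such measures (d) is the Brascamp--Lieb inequality \cite{BL}.
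\end{proof}

Let $\cE^n_\tau$ be the form \eqref{eq:form} with $W_\tau$ replaced by $W_\tau\vee(-n)$.

\begin{lem}\label{lem:spread}
For every $A\ge1$ there is $\eta=\eta(d,K,A)\in(0,1)$ with the following property. Let $V$ be bounded above, and let $J$ be a compact interval of times $\tau$. Then for all large $n$, all $\tau\in J$, and all $0\le u\in H^1(\gamma)$ with $\|u\|=1$ and $\cE^n_\tau(u)\le A$, we have
$$\cE^n_\tau(u)\ge-d\qquad\text{and}\qquad\mu_\tau(u\ge\eta)\ge\eta.$$
\end{lem}

\begin{proof}
We first treat the untruncated form, and assume that $\cE_\tau(u)\le A$. Let $f=u\sqrt\gamma$ and $Q_\tau(f)=\int(|\nabla f|^2-W_\tau f^2)dz$. By translation and scaling, $Q_\tau$ satisfies \eqref{N} with the same constant. A cut-off argument shows that $Q_\tau\ge0$ on $H^1(\Rd)$. Thus \eqref{eq:form} gives
\begin{equation}\label{eq:limit1}
\cE_\tau(u)\ge-\frac d2,\qquad Q_\tau(f)+\frac14\int|z|^2f^2dz\le A+\frac d2.
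\end{equation}
For $R^2=8A+4d$ it follows that $\int_{B(0,R)}f^2\ge1/2$.

Take smooth $\chi_1,\chi_2$ with $\chi_1^2+\chi_2^2=1$, where $\chi_1=1$ on $B(0,R)$ and $\chi_1=0$ outside $B(0,2R)$. Then
$$Q_\tau(\chi_1f)\le Q_\tau(\chi_1f)+Q_\tau(\chi_2f)=Q_\tau(f)+\int\big(|\nabla\chi_1|^2+|\nabla\chi_2|^2\big)f^2\le C.$$
The Nash inequality yields $\int_{B(0,2R)}f\ge c$. Since $\|f\|_2=1$, we have $u\ge f\ge c'$ on a subset of $B(0,2R)$ of measure at least $c'$. Up to a null set this subset lies in $D_\tau$, because $W_\tau=-\infty$ elsewhere. By Lemma~\ref{lem:phi}(c), $\varphi_\tau\ge c''$ on at least half of it. Hence, for some $\eta=\eta(d,K,A)>0$,
\begin{equation}\label{eq:limit2}
\mu_\tau(u\ge2\eta)\ge2\eta.
\end{equation}

Suppose that the lemma fails with this $\eta$ along a sequence $n\to\infty$, for times $\tau_n\to\tau$ and functions $u_n$. Since $W$ is bounded above, $f_n=u_n\sqrt\gamma$ is bounded in $H^1$ and $|z|f_n$ is bounded in $L^2$. Along a subsequence, $f_n\to f=u\sqrt\gamma$ weakly in $H^1$ and strongly in $L^2$. We may also assume convergence almost everywhere in the original variable $m+\sigma z$, in which $V$ does not depend on time. Fatou's lemma in that variable and weak lower semicontinuity give
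$$\cE_\tau(u)\le\liminf_n\cE^n_{\tau_n}(u_n)\le A.$$
By \eqref{eq:limit1}, $\cE^n_{\tau_n}(u_n)\ge-d$ for large $n$. The densities $d\mu_{\tau_n}/d\gamma$ are uniformly bounded and converge pointwise, and $u_n\to u$ in $L^2(\gamma)$. So \eqref{eq:limit2} gives $\mu_{\tau_n}(u_n\ge\eta)\ge\eta$ for large $n$. This is a contradiction.
\end{proof}

\end{document}
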